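\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Functional identities on Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification}. 16R60, 17B01, 17B40, 17B67.}
\keywords{Lie algebra, functional identity, quasi-polynomial, Kac--Moody algebra, commuting trace, biderivation.}

\begin{abstract}
Let $L$ be a symmetrizable Kac--Moody algebra of indefinite type over a field of characteristic $0$. We solve the functional identity $\sum_{i=1}^m[x_i,E_i(x_1,\dots,\widehat{x_i},\dots,x_m)]=0$ on $L$ for every $m$ and for arbitrary maps $E_i$. Up to central maps, each solution is a combination, with scalar functions as coefficients, of identities of the free Lie algebra. We deduce this from a general criterion. The criterion also applies to the Monster Lie algebra and to nonabelian free Lie algebras, and it shows that every Lie algebra embeds into a simple one with the same property. As applications we describe commuting traces of all degrees and linear bijections that preserve a multilinear Lie polynomial.
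\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $F$, with center $Z$. For $x=(x_1,\dots,x_m)\in L^m$ and $J\subseteq\{1,\dots,m\}$, we write $x_J=(x_j)_{j\in J}$. We write $x^J$ for the complementary tuple, and $x^i$ for $x^{\{i\}}$. The basic \emph{functional identity} on $L$ is
\begin{equation}\label{fi}
\sum_{i=1}^m[x_i,E_i(x^i)]=0\quad\mbox{for all $x\in L^m$.}
\end{equation}
The unknowns $E_i:L^{m-1}\to L$ are arbitrary maps. A commuting linear map gives a solution with $m=2$. More generally, if the trace $q(x)=B(x,\dots,x)$ of an $n$-linear map satisfies $[x,q(x)]=0$, then linearization gives a solution with $m=n+1$.

Some solutions exist in every Lie algebra. Let $\Lie(J)$ be the space of multilinear Lie polynomials in indeterminates $\xi_j$, $j\in J$. For $|J|\ge2$, set
$$\TT_J=\Big\{(\tau_i)_{i\in J}\,\Big|\,\tau_i\in\Lie(J\setminus\{i\}),\ \sum_{i\in J}[\xi_i,\tau_i]=0\Big\}.$$
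This space has dimension $(|J|-2)!$. For $|J|=2$ it expresses anticommutativity, and for $|J|=3$ the Jacobi identity. Given any maps $T_J:L^{m-|J|}\to\TT_J$, the maps satisfying
\begin{equation}\label{st}
E_i(x^i)\equiv\sum_{J\ni i,\ |J|\ge2}T_J(x^J)_i\,(x_{J\setminus\{i\}})\pmod Z
\end{equation}
solve \eqref{fi}. We call them \emph{standard solutions}. For $m=3$ they are given by
$$E_1(x_2,x_3)\equiv c[x_2,x_3]+\mu_3(x_3)x_2+\mu_2(x_2)x_3\pmod Z$$
and its cyclic permutations, where $c\in F$ and $\mu_i:L\to F$.

Applications also require the inhomogeneous version of \eqref{fi}. Fix a basis $B_J$ of each $\Lie(J)$. A \emph{quasi-polynomial} is a map $L^m\to L$ of the form
\begin{equation}\label{qp}
Q(x)=\zeta(x)+\sum_{J\ne\emptyset}\ \sum_{p\in B_J}\mu_p(x^J)\,p(x_J),
\end{equation}
where $\zeta$ takes values in $Z$ and the $\mu_p$ take values in $F$. We say that $L$ is \emph{FI-free} if the following two conditions hold for every $m\ge1$.
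\begin{enumerate}
\item[(a)] If $\sum_i[x_i,E_i(x^i)]$ is a quasi-polynomial, then so is every $E_i$.
\item[(b)] If the quasi-polynomial \eqref{qp} is zero, then $\zeta$ and all $\mu_p$ are zero.
\end{enumerate}
On such an algebra, solving these functional identities amounts to comparing coefficients in the free Lie algebra.

These notions are modelled on the theory of functional identities in associative rings. That theory grew out of the study of commuting maps \cite{B93}, was organized around the $d$-free sets of Beidar and Chebotar \cite{BC}, and led to the solution of Herstein's Lie map conjectures; see \cite{survey,book}. Bre\v sar and Zhao \cite{BZ}, extending a finite dimensional result of Leger and Luks \cite{LL}, showed that a commuting linear map of a simple Lie algebra lies in the centroid. They proposed this as a test case for a theory of functional identities on Lie algebras. Outside the Lie algebras covered by the associative theory, the other results known to us likewise concern particular identities. Dixmier \cite{Dix} described the commuting polynomial maps of finite dimensional semisimple Lie algebras. Commuting traces of bilinear maps were studied, in the language of third power-associative Lie-admissible algebras, by Benkart \cite{Ben} in finite dimension and by Jeong, Kang and Lee \cite{JKL} for Kac--Moody algebras. Our aim is to give a theory that handles any number of variables and unknown maps.

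In Sect.\,2 we prove a general criterion, Theorem \ref{crit}, for $L$ to be FI-free and to have only standard solutions. It replaces unknown maps by two linear conditions on single elements of $L$. We also show that every Lie algebra, over any field, embeds into a simple FI-free Lie algebra (Theorem \ref{emb}).

Sect.\,3 contains the main result, Theorem \ref{main}: \emph{in characteristic $0$, the Kac--Moody algebra of an indecomposable symmetrizable generalized Cartan matrix is FI-free if and only if the matrix is of indefinite type. In that case all solutions of \eqref{fi} are standard, both on the algebra and on its simple subquotient.} The usual associative method substitutes products for the variables, and is not available here. Instead we substitute root vectors whose roots go to infinity along a Weyl group orbit, and use a lower bound for a Casimir operator.

In Sect.\,4 we describe, on FI-free algebras, commuting traces of every degree, biderivations of an arbitrary multilinear Lie polynomial, and linear bijections preserving such a polynomial.

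In contrast with the theorem of \cite{BZ}, our conclusions cannot hold for all simple Lie algebras: they fail for $\mathfrak{sl}_n$ and for the Witt algebra (Example \ref{non}). We do not determine all simple Lie algebras for which they hold.

\section{Functional identities}

In this section $F$ is arbitrary. We regard a free Lie algebra as a subspace of the free associative algebra on the same generators.

\begin{lemma}\label{tree}
Let $|J|\ge2$ and $i\in J$. Then $\tau\mapsto\tau_i$ is an isomorphism from $\TT_J$ onto $\Lie(J\setminus\{i\})$.
\end{lemma}

\begin{proof}
For $\tau\in\TT_J$, the element $t=\sum_j\xi_j\tau_j=\sum_j\tau_j\xi_j$ is invariant under cyclic rotation of words. Every multilinear word has a rotation beginning with $\xi_i$. Hence $\tau_i$ determines $t$, and so determines $\tau$. Further, $\TT_J$ is the kernel of a surjection $\bigoplus_j\Lie(J\setminus\{j\})\to\Lie(J)$. With $r=|J|$, its dimension is therefore $r(r-2)!-(r-1)!=(r-2)!$.
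\end{proof}

Let $S$ be a subset of $L$, and let $M$ be a subalgebra containing $S$ and $Z$. We consider the identity
\begin{equation}\label{fi2}
\sum_{i=1}^m\Big([x_i,E_i(x^i)]+c_i(x^i)x_i\Big)\in Z\quad\mbox{for all $x\in S^m$,}
\end{equation}
with unknown maps $E_i:S^{m-1}\to M$ and $c_i:S^{m-1}\to F$. A solution is \emph{standard} if all $c_i$ are zero and \eqref{st} holds for some maps $T_J:S^{m-|J|}\to\TT_J$. For $m=1$ this means that $c_1=0$ and $E_1\in Z$. We call the pair $(S,M)$ \emph{standard} if, for every $m\ge1$, all solutions are standard.

The next lemma is a Lie analogue of the theorem of Beidar and Chebotar that a set containing a $d$-free set is $d$-free \cite{BC}.

\begin{lemma}\label{transfer}
If $(S,M)$ is standard and $S\subseteq S'\subseteq M$, then $(S',M)$ is standard.
\end{lemma}

\begin{proof}
Take a solution on $S'$, and call an entry of a tuple \emph{outer} if it does not lie in $S$. Let $0\le k<m$. Suppose that $E_i(x^i)\in Z$ and $c_i(x^i)=0$ for all $i$ and all $x^i$ with fewer than $k$ outer entries; this is vacuous for $k=0$. It suffices to show that subtracting a standard solution gives the same property for $k+1$.

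Fix a set $I$ of $k$ indices and outer entries $x_I$, and let the other variables range over $S$. The terms of \eqref{fi2} with $i\in I$ vanish, since $x^i$ then has $k-1$ outer entries. What remains is an identity of the form \eqref{fi2} on $S$ in $m-k$ variables. Its solution is standard, given by maps $T_J(x_I,\,\cdot\,)$ with $J\cap I=\emptyset$.

As $I$ and $x_I$ vary, this defines $T_J(x^J)$ for all $x^J$ with exactly $k$ outer entries. Put $T_J(x^J)=0$ for all other tuples, and let $E_i'$ be the right-hand side of \eqref{st}. Then $E_i'$ takes values in $M$ and vanishes on tuples with fewer than $k$ outer entries. If $x^i$ has exactly $k$ outer entries, in the positions $I$, then only the sets $J$ disjoint from $I$ contribute to $E_i'(x^i)$. Hence $E_i(x^i)-E_i'(x^i)\in Z$, and also $c_i(x^i)=0$.
\end{proof}

Suppose now that an infinite subset $X$ of $L$ freely generates a free Lie subalgebra $\FF$. Note that $\FF\cap Z=\{0\}$. Given $x^J$, we call a tuple $x_J$ \emph{generic} if its entries are distinct elements of $X$ that do not occur in $x^J$.

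\begin{lemma}\label{free}
Condition {\rm(b)} holds in $L$, and the pair $(X,\FF+Z)$ is standard.
\end{lemma}

\begin{proof}
Suppose that \eqref{qp} is zero but some $\mu_p(x^J)$ is not. Choose such $J$, $p$ and $x^J$ with the least possible number of entries outside $X$, and take $x_J$ generic. By minimality, the terms indexed by a set $K$ vanish if $x_K$ has an entry outside $X$. Apart from $\zeta(x)$, the remaining terms lie in $\FF$, so their sum is zero. But the component of this sum that is multilinear in the letters $x_J$, and involves no other letters, is $\sum_{p\in B_J}\mu_p(x^J)p(x_J)\neq0$. This proves (b).

Next take a solution of \eqref{fi2} on $X$ with values in $\FF+Z$. We may assume that the $E_i$ take values in $\FF$, so that the sum in \eqref{fi2} is zero. Its part of degree one is $\sum_ic_i(x^i)x_i$. Choosing $x_i$ different from the other entries gives $c_i=0$.

Fix $J$ with $|J|\ge2$, fix $x^J$, and take $x_J$ generic. For $i\in J$, write the component of $E_i(x^i)$ that is multilinear in the letters $x_{J\setminus\{i\}}$ as $\tau_i(x_{J\setminus\{i\}})$. Taking the component of \eqref{fi2} that is multilinear in $x_J$ shows that $\tau=(\tau_i)$ lies in $\TT_J$. Now $\tau_i$ does not depend on $x_i$. By Lemma \ref{tree}, $\tau$ is therefore unchanged when one entry of $x_J$ is changed. Any two generic tuples are connected by such changes, so $\tau=T_J(x^J)$ depends only on $x^J$. The standard solution defined by these $T_J$ has the same multilinear components at generic tuples. After subtracting it, we may assume that all these components are zero.

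We claim that now every $E_i$ is zero. Suppose that a word $a_1\cdots a_r$, with $a_l\in X$, occurs in some $E_i(x^i)$. Choose distinct $z_1,\dots,z_{r+1}\in X$, different from the $a_l$ and from the entries of $x^i$. We show by induction on $s=0,\dots,r$ that, for some index $i$ and some tuple $x^i$, the word
$$v_s=z_s\cdots z_1a_1\cdots a_{r-s}$$
occurs in $E_i(x^i)$, where $x^i$ contains each of $z_1,\dots,z_s$ exactly once and none of the other $z_l$. Assume this for some $s<r$, and put $x_i=z_{s+1}$. In the relation
$$\sum_j\big(x_jE_j(x^j)-E_j(x^j)x_j\big)=0,$$
the word $z_{s+1}v_s$ occurs in $x_iE_i(x^i)$. Because of its first letter it does not occur in $x_jE_j(x^j)$ for $j\ne i$. Because of its last letter it does not occur in $E_i(x^i)x_i$. So it occurs in $E_j(x^j)x_j$ for some $j\neq i$. Then $x_j=a_{r-s}$ and $v_{s+1}$ occurs in $E_j(x^j)$, which completes the induction.

For $s=r$, put $x_i=z_{r+1}$ and let $J$ be the set of positions of $z_1,\dots,z_{r+1}$. Then $x_J$ is generic, and $v_r$ occurs in one of the components assumed to be zero. This is a contradiction.
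\end{proof}

For a finite subset $Y$ of $L$, set
$$L_Y=Z+\sum_{y\in Y}\big(Fy+[y,L]\big).$$
Let $X$ and $\FF$ be as above, and let $P$ be a subalgebra containing $X$. We call $(X,P)$ a \emph{test pair} if the following conditions hold for every $c\in F$.
\begin{enumerate}
\item[(T1)] If $e\in L$, $Y\subset P$ is finite, and $[z,e]+cz\in L_Y$ for all $z\in P$, then $e\in P+Z$.
\item[(T2)] If $e\in P$, $Y\subset X$ is finite, and $[z,e]+cz\in L_Y$ for all $z\in X$, then $e\in\FF+Z$.
\end{enumerate}

\begin{theorem}\label{crit}
If a Lie algebra $L$ has a test pair, then $L$ is FI-free and every solution of \eqref{fi} is standard.
\end{theorem}

\begin{proof}
Take a solution of \eqref{fi2} on a set $S$. Fix $i$ and $x^i$, and let $Y$ be the set of entries of $x^i$. Then $e=E_i(x^i)$ and $c=c_i(x^i)$ satisfy $[z,e]+cz\in L_Y$ for all $z\in S$.

By (T2), a solution on $X$ with values in $P+Z$ therefore has values in $\FF+Z$. So $(X,P+Z)$ is standard by Lemma \ref{free}, and $(P,P+Z)$ is standard by Lemma \ref{transfer}. By (T1), a solution on $P$ with values in $L$ has values in $P+Z$. So $(P,L)$ is standard, and Lemma \ref{transfer} shows that $(L,L)$ is standard.

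Condition (b) was proved in Lemma \ref{free}. To prove (a), suppose that $\sum_i[x_i,E_i(x^i)]$ equals \eqref{qp}. The sum of the terms of \eqref{qp} with $|J|\ge2$ can be written as $\sum_i[x_i,Q_i(x^i)]$ with quasi-polynomials $Q_i$. The maps $E_i-Q_i$ then satisfy an identity of the form \eqref{fi2} on $L$, so they are quasi-polynomials.
\end{proof}

Identities with iterated brackets require no further work.

\begin{corollary}\label{words}
Let $L$ be FI-free and let $1\le k\le m$. Suppose that
$$\sum_{i_1,\dots,i_k\ \mathrm{distinct}}(\ad x_{i_1})\cdots(\ad x_{i_k})\,E_{i_1\dots i_k}\big(x^{\{i_1,\dots,i_k\}}\big)$$
is a quasi-polynomial. Then every $E_{i_1\dots i_k}$ is a quasi-polynomial.
\end{corollary}

\begin{proof}
Collect the terms according to $i_1$, apply (a), and use induction on $k$.
\end{proof}

\begin{lemma}\label{perm}
Let $X\subset P\subseteq L$, where $P$ is a subalgebra.
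\begin{enumerate}
\item[(i)] For a field extension $K$ of $F$, the pair $(X,P)$ is a test pair in $L$ if and only if $(X,P\otimes K)$ is a test pair in $L\otimes K$.
\item[(ii)] If $(X,P)$ is a test pair in $L$, then it is a test pair in every subalgebra containing $P$, and its image is a test pair in $L/Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Freeness is unaffected by extension of scalars, and the formation of $Z$ and $L_Y$ commutes with it. Every finite subset of $P\otimes K$ lies in the span of a finite subset of $P$. As the conditions are linear in $(e,c)$, it suffices to expand $e$ and $c$ in a basis of $K$ over $F$.

(ii) If $[P,e]\subseteq Z$, then $e\in\FF+Z$ by (T1) and (T2), and hence $e\in Z$. Thus a subalgebra $L_1\supseteq P$ has center $L_1\cap Z$, and $L/Z$ is centerless. Both assertions now follow from the definition.
\end{proof}

\begin{example}
Let $L$ be a free Lie algebra on at least two generators, one of which is $a$. By Lazard elimination, $L=Fa\oplus\FF$, where the ideal $\FF$ is free on the set $X$ of all $(\ad a)^nb$, with $n\ge0$ and $b\ne a$ a generator. Modulo $[\FF,\FF]$, the space $L_Y$ is finite dimensional for finite $Y\subset X$. On the other hand, if $e\in c'a+\FF$ and $z=(\ad a)^nb$, then
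$$[z,e]+cz\equiv-c'(\ad a)^{n+1}b+c(\ad a)^nb.$$
So the hypothesis of (T2) forces $c'=0$. Thus $(X,L)$ is a test pair, and $L$ is FI-free. \qed
\end{example}

The next result shows that simple FI-free algebras are abundant. Its proof uses the HNN extensions of \cite{LS,Was}.

\begin{theorem}\label{emb}
Every Lie algebra $A$ embeds into a simple FI-free Lie algebra.
\end{theorem}

\begin{proof}
We may assume that $A\ne\{0\}$. Let $\FF$ be free on an infinite set $X$, and let $R=U(\FF)=F\langle X\rangle$. For Lie algebras $\FF\subseteq L_1\subseteq L_2$, call the extension $L_1\subseteq L_2$ \emph{good} if $L_2/L_1$ is a free $R$-module. By the PBW theorem, $L_2/L_1$ embeds into $U(L_2)/U(L_1)$. A free $R$-bimodule is a free module under the adjoint action, and submodules of free $R$-modules are free \cite{Cohn}. Hence the extension is good whenever $U(L_2)/U(L_1)$ has an ascending filtration whose factors are free $R$-bimodules. In particular, the extension $\FF\subset\FF*A$ to the free product is good.

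Let $L_1\supset\FF$, $a\in L_1\setminus\FF$ and $b\in L_1$. Let $L_2$ be obtained by adjoining a generator $t$ with $[a,t]=b$, and write $U=U(L_1)$. Choose a well-ordered basis of $L_1$ whose largest element is $a$. Adding the rule $at\to ta+b$ to the PBW reduction rules creates no new ambiguities. By the diamond lemma \cite{Berg}, $U(L_2)$ has a basis of words $u_0tu_1\cdots tu_k$, where the $u_j$ are ordered monomials and $u_0,\dots,u_{k-1}$ do not involve $a$. Thus $L_1\subseteq L_2$, and the factors of the filtration of $U(L_2)/U$ by degree in $t$ are the bimodules
$$U\otimes_{F[a]}\cdots\otimes_{F[a]}U$$
with at least two tensor factors. Since $a\notin\FF$, the PBW theorem shows that $U$ is free both as an $(R,F[a])$-bimodule and as an $(F[a],R)$-bimodule. So these factors are free $R$-bimodules, and $L_1\subseteq L_2$ is good.

Starting from $\FF*A$, repeat this step transfinitely, taking unions at limit stages. We obtain $L\supseteq A$ such that $L/\FF$ is a nonzero free $R$-module and $[a,L]=L$ for every $a\in L\setminus\FF$. An ideal contained in $\FF$ annihilates $L/\FF$, so it is zero. Hence $L$ is simple.

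Finally, under the hypothesis of (T2) with $P=L$, the image $\bar e$ of $e$ in $L/\FF$ satisfies $z\bar e\in\sum_{y\in Y}y(L/\FF)$ for $z\in X\setminus Y$. In a free $R$-module this forces $\bar e=0$. Thus $(X,L)$ is a test pair.
\end{proof}

\begin{example}\label{non}
Let ${\rm char}(F)=0$. On $\mathfrak{sl}_n$, $n\ge3$, the map $B(x,y)=xy+yx-\frac2n{\rm tr}(xy)1$ satisfies
$$[x,B(y,z)]+[y,B(z,x)]+[z,B(x,y)]=0.$$
It is not a quasi-polynomial, since $B(x,x)\notin Fx$ in general. On the Witt algebra $F[t]\partial$, the same identity is satisfied by $B(x,y)=t[x,y]$. This is not a quasi-polynomial either, since $B(\partial,t^n\partial)=nt^n\partial$ for all $n$. On a loop algebra, $x\mapsto tx$ gives a nonstandard solution with $m=2$. \qed
\end{example}

\section{Kac--Moody algebras}

We first work with a real Lie algebra having a root decomposition $\g=\h\oplus\bigoplus_{\delta\in\Delta}\g_\delta$, where $\h$ is abelian, $0\notin\Delta\ne\emptyset$, and all summands are finite dimensional. We call $\g$ \emph{unitary} if it has a nondegenerate invariant symmetric form $(\cdot|\cdot)$ and an involutive anti-automorphism $x\mapsto x^*$, preserving the form and fixing $\h$ pointwise, such that
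$$\langle x,y\rangle=(x|y^*)$$
is positive definite on every $\g_\delta$.

We often write $a\cdot x$ for $[a,x]$. Distinct weight spaces are orthogonal for $\langle\cdot,\cdot\rangle$, and $\langle a\cdot x,y\rangle=\langle x,a^*\cdot y\rangle$. Let $\delta\mapsto\delta^\sharp$ be the isomorphism $\h^*\to\h$ given by the form, which we use to transport the form to $\h^*$. Then
\begin{equation}\label{heis}
[a,b^*]=\langle a,b\rangle\delta^\sharp\quad\mbox{for $a,b\in\g_\delta$.}
\end{equation}
The center $Z$ consists of the elements of $\h$ annihilated by all roots.

Let $\lambda_1,\lambda_2,\dots$ be a sequence of roots. For $\gamma\in\h^*$ we write $\gamma\succ0$ if $(\lambda_n|\gamma)\to-\infty$. We call the sequence \emph{escaping} if it has the following properties.
\begin{enumerate}
\item[(E1)] For every root $\delta$, either $\delta\succ0$ or $-\delta\succ0$. If $\delta\succ0$, then $\lambda_n-\delta\notin\Delta\cup\{0\}$ for all large $n$.
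\item[(E2)] For every $i$ we have $(\lambda_i|\lambda_i)<0$, and for every root $\delta$ there is an integer $r\ge1$ with $r\lambda_i-\delta\succ0$.
\item[(E3)] Every tail of the sequence spans the same space as $\Delta$.
\end{enumerate}

Until Theorem \ref{unit}, let $\g$ be unitary with an escaping sequence. By (E1) and (E2), each $\lambda_i\succ0$. Passing to a subsequence, we may therefore assume that
$$(\lambda_i|\lambda_j)<0\quad\mbox{and}\quad\lambda_i-\lambda_j\notin\Delta\cup\{0\}\quad\mbox{for all $i\neq j$.}$$
We retain (E3) by choosing each new term outside the span of the preceding $\ell-1$ terms, where $\ell$ is the dimension of the span of $\Delta$. Choose $z_n\in\g_{\lambda_n}$ of norm one, and set
$$X=\{z_1,z_2,\dots\},\qquad P=\bigoplus_{\delta\succ0}\g_\delta.$$
Then $P$ is a subalgebra containing $X$, and $[z_i,z_j^*]=\delta_{ij}\lambda_i^\sharp$. If $a\in\g_\delta$ with $\delta\succ0$, then (E1) and \eqref{heis} give
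\begin{equation}\label{norm}
a^*\cdot z_n=0\quad\mbox{and}\quad\|a\cdot z_n\|^2=-(\lambda_n|\delta)\|a\|^2\quad\mbox{for all large $n$.}
\end{equation}

We will show that $(X,P)$ is a test pair. The next two lemmas are versions of known facts; compare \cite[\S\S2.4--2.6, 9.11--9.12, 11.12]{Kac}. Subalgebras generated by imaginary root vectors were also used by Marquis \cite{Mar} to show that brackets of root vectors are nonzero.

\begin{lemma}\label{kmfree}
The set $X$ freely generates a free Lie subalgebra $\FF$ of $P$.
\end{lemma}

\begin{proof}
Fix $k$, and let $B=(b_{ij})_{i,j\le k}$ with $b_{ij}=(\lambda_i|\lambda_j)<0$. Let $\g(B)$ be the contragredient Lie algebra of $B$, with generators $e_i,f_i$ and $h_i=[e_i,f_i]$. By \cite[Proposition 9.11]{Kac}, the relations among the $e_i$ are generated in multidegrees $(n_1,\dots,n_k)$ with $\sum_in_i\ge2$ and
$$\sum_{i\ne j}n_in_jb_{ij}+\sum_in_i(n_i-1)b_{ii}=0.$$
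There are no such multidegrees, so the subalgebra $\mathfrak n$ generated by the $e_i$ is free. Moreover, no nonzero element of $\mathfrak n$ commutes with all $f_i$ \cite[Lemma 1.5]{Kac}.

The assignment $e_i\mapsto z_i$, $h_i\mapsto\lambda_i^\sharp$ defines a homomorphism $\pi$ on $\mathfrak n+\sum_i\mathbb Rh_i$, and $\pi([f_i,u])=[z_i^*,\pi(u)]$ for $u\in\mathfrak n$. Suppose that $u\in\mathfrak n$ is a nonzero element of $\ker\pi$ of least degree. Write $u=\sum_ic_ie_i+u'$ with $u'\in[\mathfrak n,\mathfrak n]$. Then $[f_i,u]\in-c_ih_i+\mathfrak n$. Applying $\pi$ gives $c_i\lambda_i^\sharp\in P$, so $c_i=0$. Thus every $[f_i,u]$ lies in $\mathfrak n\cap\ker\pi$, and is zero by minimality. Hence $u=0$, a contradiction.
\end{proof}

Fix $k\ge1$, and let $\s$ be the subalgebra generated by $z_1,\dots,z_k$. For $i\le k$ we have $[z_i^*,[\s,\s]]\subseteq\s$, so $z_i\perp[\s,\s]$ by \eqref{heis}. We may therefore choose an orthonormal basis $(u_a)$ of $\s$ consisting of $z_1,\dots,z_k$ and a basis of $[\s,\s]$, with each $u_a$ in a root space $\g_{\gamma_a}$.

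By a \emph{lowering word} we mean a product of operators $\ad z_i^*$, $i\le k$. Suppose that $v\in\g$ is annihilated by all lowering words of length $R$. Then $u_a^*\cdot v=0$ unless $\gamma_a$ is a sum of fewer than $R$ of the roots $\lambda_1,\dots,\lambda_k$, with repetitions allowed. Hence
$$\Omega v=\sum_au_a\cdot(u_a^*\cdot v)$$
is a finite sum. The same then holds for $z_i\cdot v$, $i\le k$.

\begin{lemma}\label{cas}
If such a vector $v$ has weight $\nu$, then
$$\Omega(z_i\cdot v)=z_i\cdot\big(\Omega v-(\lambda_i|\nu)v\big)\quad\mbox{for $i\le k$.}$$
\end{lemma}

\begin{proof}
We have
$$\Omega(z_i\cdot v)-z_i\cdot\Omega v=\sum_au_a\cdot([u_a^*,z_i]\cdot v)-\sum_b[z_i,u_b]\cdot(u_b^*\cdot v).$$
The terms of the first sum with $u_a\in\{z_1,\dots,z_k\}$ contribute $-(\lambda_i|\nu)z_i\cdot v$. For $u_a\in[\s,\s]$ we have
$$[u_a^*,z_i]=[z_i^*,u_a]^*=\sum_b\langle u_a,[z_i,u_b]\rangle u_b^*.$$
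So the remaining terms of the first sum cancel the second sum.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{key}
Let $e\in\g_\delta$ with $\delta\succ0$. If $[e,z_n]\in\sum_{i\le k}[z_i,\g]$ for all large $n$, then $e\in\s$.
\end{lemma}

\begin{proof}
Since $[\s,\g]\subseteq\sum_{i\le k}[z_i,\g]$, we may subtract from $e$ its orthogonal projection onto $\s$. So we assume that $e\perp\s$, and prove that $e=0$. Throughout, $n>k$ is large and $w=e\cdot z_n$. We will estimate $\langle\Omega w,w\rangle$ from above and from below.

By (E2), there is an $R$ such that $\lambda_{i_1}+\dots+\lambda_{i_R}-\delta\succ0$ for all $i_1,\dots,i_R\le k$. So every lowering word of length $R$ maps $e$ into $P^*$. Since $z_i^*\cdot z_n=0$ for $i\le k$, it follows from \eqref{norm} that all these words annihilate $w$. Thus there is a finite set $I$, independent of $n$, such that
$$\langle\Omega w,w\rangle=\sum_{a\in I}\|u_a^*\cdot w\|^2=\sum_{a\in I}\|b_a\cdot z_n\|^2,\quad\mbox{where $b_a=[u_a^*,e]$.}$$
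The element $b_a$ has weight $\delta-\gamma_a$. If this weight is zero, then $b_a=0$ by \eqref{heis}, because $e\perp\s$. So if $b_a\neq0$, then $\delta-\gamma_a$ is a root. If $\gamma_a-\delta\succ0$, then $b_a\cdot z_n=0$. If $\delta-\gamma_a\succ0$, then
$$\|b_a\cdot z_n\|^2=-(\lambda_n|\delta-\gamma_a)\|b_a\|^2\le-(\lambda_n|\delta)\|b_a\|^2.$$
Consequently
\begin{equation}\label{upper}
\langle\Omega w,w\rangle\le-(\lambda_n|\delta)\,C,
\end{equation}
where $C=\sum_{a\in I}\|b_a\|^2$ does not depend on $n$.

For the lower bound, let $N$ be the span of the vectors obtained from $w$ by applying first a lowering word and then a product of operators $\ad z_i$, $i\le k$ (either may be empty). The space $N$ is stable under all $z_i$ and $z_i^*$, $i\le k$, and $\Omega$ is a symmetric operator on it. Each weight of $N$ has the form $\nu=\lambda_n+\delta-\gamma'+\gamma$, where $\gamma$ and $\gamma'$ are sums of roots among $\lambda_1,\dots,\lambda_k$, and $\gamma'$ has fewer than $R$ summands. Since $(\lambda_i|\gamma)\le0$, there are numbers $\kappa_n\to\infty$ such that
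\begin{equation}\label{kappa}
-(\lambda_i|\nu)\ge\kappa_n>0\quad\mbox{for all $i\le k$ and all weights $\nu$ of $N$.}
\end{equation}
In particular $0$ is not a weight of $N$, so $\langle\cdot,\cdot\rangle$ is positive definite on $N$. We thus have an orthogonal decomposition $N=N_0\oplus N_1$, where
$$N_0=\{v\in N\,|\,z_i^*\cdot v=0\mbox{ for all $i\le k$}\},\qquad N_1=\sum_{i\le k}z_i\cdot N.$$
By \eqref{kappa}, one can subtract roots $\lambda_i$ from a weight only finitely many times while remaining among the weights of $N$. Iterating the decomposition, we see that $N_1$ is spanned by the vectors
$$(\ad z_{i_r})\cdots(\ad z_{i_1})v,\quad\mbox{where $r\ge1$ and $v\in N_0$ is a weight vector.}$$
We have $\Omega v=0$ for $v\in N_0$. So, by Lemma \ref{cas} and \eqref{kappa}, $\Omega$ acts on each of these spanning vectors by a scalar that is at least $\kappa_n$. The hypothesis of the lemma gives $w\perp N_0$, that is, $w\in N_1$. Hence
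\begin{equation}\label{lower}
\langle\Omega w,w\rangle\ge\kappa_n\|w\|^2=-(\lambda_n|\delta)\,\kappa_n\|e\|^2.
\end{equation}
From \eqref{upper} and \eqref{lower} we get $\kappa_n\|e\|^2\le C$ for all large $n$. Therefore $e=0$.
\end{proof}

\begin{theorem}\label{unit}
Let $\g$ be a unitary Lie algebra with an escaping sequence. Then $(X,P)$ is a test pair. In particular, $\g$ is FI-free and every solution of \eqref{fi} on $\g$ is standard.
\end{theorem}

\begin{proof}
For (T2), we may take $Y=\{z_1,\dots,z_k\}$. The space $\g_Y$ is graded. Hence each root component $e_\delta$ of $e$ satisfies $[z_n,e_\delta]\in\g_Y$ for all $n$. For large $n$ the weight $\lambda_n+\delta$ differs from $0,\lambda_1,\dots,\lambda_k$, so $[z_n,e_\delta]\in\sum_{i\le k}[z_i,\g]$. Lemma \ref{key} gives $e\in\FF$.

For (T1), we may assume that $Y\subset P$ consists of root vectors. Write $e=h+\sum_\delta e_\delta$ with $h\in\h$. A root vector $v$ is orthogonal to $\g_Y$ if its weight is not the weight of an element of $Y$ and $y^*\cdot v=0$ for all $y\in Y$. This applies to $v=z_n$ for large $n$. It also applies to $v=[z_n,z_{n'}]\ne0$ when $n$ is large and $n'$ is large relative to $n$. If $\nu$ is the weight of such a vector $v\in P$, then
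$$0=\langle[v,e]+cv,v\rangle=(c-\nu(h))\|v\|^2.$$
Thus $\lambda_n(h)=c$ and $\lambda_n(h)+\lambda_{n'}(h)=c$. It follows that $c=0$, and then $h\in Z$ by (E3).

Now let $\delta\succ0$ be a root, and put $a=(e_{-\delta})^*$ and $z=[a,z_n]\in P$. For large $n$, \eqref{norm} gives
$$0=\langle[z,e],z_n\rangle=-\langle a^*\cdot z,z_n\rangle=-\|a\cdot z_n\|^2=(\lambda_n|\delta)\|a\|^2.$$
Hence $e_{-\delta}=0$, and $e\in P+Z$.
\end{proof}

Let $A$ now be an indecomposable symmetrizable generalized Cartan matrix of size $\ell$. Denote its simple roots by $\alpha_i$, its simple reflections by $r_i$, and its Weyl group by $W$. Equip the real Kac--Moody algebra $\g(A)$ with a standard invariant form, and with the anti-automorphism that fixes $\h$ and interchanges the Chevalley generators $e_i$ and $f_i$. It is then unitary, by the Kac--Peterson positivity theorem \cite[Theorem 11.7]{Kac}.

We use the following facts from \cite[Theorem 4.3, Proposition 5.2, Theorem 5.6]{Kac}. The set of positive imaginary roots is $W$-invariant, and the norms $(\delta|\delta)$ of roots are bounded above. If $A$ is of indefinite type, then no positive root $\theta$ has $(\theta|\alpha_i)\ge0$ for all $i$, and some positive imaginary root $\alpha$ has $(\alpha|\alpha_i)<0$ for all $i$.

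\begin{lemma}\label{esc}
If $A$ is of indefinite type, then $\g(A)$ has an escaping sequence.
\end{lemma}

\begin{proof}
Every root has an infinite $W$-orbit. Indeed, if the orbit of a positive root were finite, an element $\theta$ of maximal height in it would satisfy $(\theta|\alpha_i)\ge0$ for all $i$.

Neumann's separation lemma \cite{Neu} states that, if a group acts with all orbits infinite, then any finite set has a translate disjoint from any other given finite set. There are only finitely many roots of each height. So we can choose $w_n\in W$ such that $|\hgt(w_n^{-1}\delta)|\to\infty$ for every root $\delta$. Passing to a diagonal subsequence, we may assume that the sign of each $w_n^{-1}\delta$ is eventually constant.

Take $\alpha$ as above. There is an $\varepsilon>0$ such that
\begin{equation}\label{ht}
-(\alpha|\gamma)\ge\varepsilon\hgt(\gamma)\quad\mbox{for all positive roots $\gamma$.}
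\end{equation}
The set $D=\{\alpha,r_1\alpha,\dots,r_\ell\alpha\}$ spans the same space as $\Delta$, because $r_i\alpha-\alpha$ is a nonzero multiple of $\alpha_i$. Choose $\lambda_n\in w_nD$ outside the span of the preceding $\ell-1$ terms. Then (E3) holds.

Suppose that $\hgt(w_n^{-1}\delta)\to+\infty$. Since $r_i$ permutes the positive roots other than $\alpha_i$, we also have $\hgt(r_iw_n^{-1}\delta)\to+\infty$. By \eqref{ht}, $\delta\succ0$. Moreover,
$$(\lambda_n-\delta|\lambda_n-\delta)=(\alpha|\alpha)-2(\lambda_n|\delta)+(\delta|\delta)\to+\infty,$$
so $\lambda_n-\delta\notin\Delta\cup\{0\}$ for large $n$. This proves (E1).

Finally, write $\lambda_i=w\alpha$ with $w\in W$. Then $(\lambda_i|\lambda_i)=(\alpha|\alpha)<0$. The root $w^{-1}\lambda_n$ is positive; let $t_n$ be its height. For a fixed root $\delta$ there is a constant $C$ such that
$$|(\lambda_n|\delta)|=|(w^{-1}\lambda_n|w^{-1}\delta)|\le Ct_n.$$
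In particular $t_n\to\infty$. By \eqref{ht}, $-(\lambda_n|\lambda_i)\ge\varepsilon t_n$. Hence $r\lambda_i-\delta\succ0$ whenever $r\varepsilon>C$, which proves (E2).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix, and let $\g$ be its Kac--Moody algebra over a field $F$ of characteristic $0$. Let $L$ be one of $\g$, $[\g,\g]$ and $[\g,\g]/Z$, where $Z$ is the center of $\g$. Then $L$ is FI-free if and only if $A$ is of indefinite type. In that case, for every $m$, the solutions of \eqref{fi} on $L$ are exactly the standard solutions \eqref{st}, and the maps $T_J$ are uniquely determined.
\end{theorem}

\begin{proof}
Let $A$ be of indefinite type. Lemma \ref{esc} and Theorem \ref{unit} give a test pair $(X,P)$ over $\mathbb R$, with $P\subseteq[\g,\g]$. The subalgebra $P$ is defined over $\mathbb Q$. We may choose each $z_n$ proportional to a rational vector, and rescaling the elements of $X$ does not affect the definition of a test pair. By Lemma \ref{perm}\,(i) we obtain a test pair over $\mathbb Q$, and then over $F$. Lemma \ref{perm}\,(ii) and Theorem \ref{crit} now apply to each choice of $L$. The uniqueness of the $T_J$ follows from (b).

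Let $A$ be of finite or affine type. After extension of scalars, $[\g,\g]/Z$ embeds into the loop algebra of a finite dimensional Lie algebra \cite[Chapters 7 and 8]{Kac}. So it satisfies a nonzero multilinear Lie identity $p$. Then $L$ satisfies the nonzero multilinear identity $[\xi_0,p([\xi_1,\xi_2],[\xi_3,\xi_4],\dots)]$, and (b) fails.
\end{proof}

Theorem \ref{unit} does not require an infinite Weyl group.

\begin{example}
The Monster Lie algebra is unitary \cite{Bor}. Its roots are the pairs $(a,b)\in\mathbb Z^2$ with $ab>0$ or $ab=-1$, and $((a,b)|(a',b'))=-ab'-a'b$. Put $\lambda_n=(1,n)$. A root $\delta=(a,b)$ satisfies $\delta\succ0$ exactly when $a>0$. In that case $\lambda_n-\delta=(1-a,n-b)$ is neither zero nor a root for large $n$. Conditions (E2) and (E3) are immediate. So the Monster Lie algebra is FI-free, and all solutions of \eqref{fi} on it are standard. \qed
\end{example}

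\section{Commuting traces and biderivations}

In this section $L$ is an FI-free Lie algebra over a field of characteristic $0$. The results thus apply, in particular, to the algebras of indefinite type in Theorem \ref{main}.

\begin{theorem}\label{traces}
Let $q:L\to L$ be the trace of an $n$-linear map, $n\ge1$. Suppose that, for some $k\ge1$,
$$(\ad x)^kq(x)\in Z\quad\mbox{for all $x\in L$.}$$
Then $q(x)=\mu(x)x+\zeta(x)$, where $\mu$ is the trace of an $(n-1)$-linear form and $\zeta$ is the trace of an $n$-linear map into $Z$.
\end{theorem}

\begin{proof}
Write $q(x)=B(x,\dots,x)$ with $B$ symmetric. Linearizing the hypothesis and applying Corollary \ref{words}, we see that $B$ is a quasi-polynomial. Its coefficients are multilinear. To see this, apply (b) to
$$B(cx_1+x_1',x_2,\dots)-cB(x_1,x_2,\dots)-B(x_1',x_2,\dots)=0,$$
in which the terms with $1\in J$ cancel, and argue likewise for the other variables. When all variables are set equal, the Lie polynomials of degree at least two vanish, and the stated form remains.
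\end{proof}

Let $f$ be a nonzero multilinear Lie polynomial of degree $m\ge2$. We call a skew-symmetric bilinear map $\delta:L\times L\to L$ an \emph{$f$-biderivation} if
\begin{equation}\label{fbi}
\delta(f(x_1,\dots,x_m),y)=\sum_{i=1}^mf(x_1,\dots,\delta(x_i,y),\dots,x_m)
\end{equation}
for all $x_i,y\in L$. For $f=[\xi_1,\xi_2]$ these are the skew-symmetric biderivations of \cite{BZ}. The next proof starts from the familiar double expansion used there, which Beidar and Fong \cite{BF} applied to polynomials on prime rings. Here it leads to a functional identity in $2m$ variables.

\begin{theorem}\label{bider}
If $L$ is centerless, then every $f$-biderivation of $L$ has the form $\delta(x,y)=c[x,y]$ with $c\in F$.
\end{theorem}

\begin{proof}
For each $i$ we can write $f(x)=f_i(x)x_i$, where $f_i(x)$ is a nonzero multilinear associative polynomial evaluated at the operators $\ad x_j$, $j\ne i$. Expanding $\delta(f(x),f(y))$ in both possible orders gives
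$$\sum_{i,j}\big(f_i(x)f_j(y)-f_j(y)f_i(x)\big)\delta(x_i,y_j)=0.$$
This has the form considered in Corollary \ref{words}, with $k=2m-2$. A word occurring in $f_1(x)f_1(y)$ occurs in no other product, so one of the unknown maps is a nonzero multiple of $\delta(x_1,y_1)$. Hence $\delta$ is a quasi-polynomial. By skew-symmetry and (b),
$$\delta(u,v)=c[u,v]+\mu(u)v-\mu(v)u$$
for some $c\in F$ and $\mu:L\to F$. Substitute this into \eqref{fbi}, and compare the terms whose Lie polynomial involves exactly $x_1,\dots,x_m$. By (b) we get $\mu(y)=m\mu(y)$. Thus $\mu=0$.
\end{proof}

This yields a Lie counterpart of the associative results on maps preserving polynomials \cite{BF,book}.

\begin{corollary}
Let $L$ be centerless, let $L_1$ be any Lie algebra over $F$, and let $\varphi:L_1\to L$ be a linear bijection such that
$$\varphi(f(u_1,\dots,u_m))=f(\varphi(u_1),\dots,\varphi(u_m))\quad\mbox{for all $u_i\in L_1$.}$$
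Then there is a $c\in F$ with $c^{m-1}=1$ such that $c\varphi$ is an isomorphism of Lie algebras.
\end{corollary}

\begin{proof}
The map $\delta(x,y)=\varphi([\varphi^{-1}(x),\varphi^{-1}(y)])$ is a second Lie bracket on $L$, and $f$ takes the same values for both brackets. By the Jacobi identity for $\delta$, it is an $f$-biderivation. So $\delta(x,y)=c[x,y]$ by Theorem \ref{bider}. Since $f$ does not vanish on $L$ by (b), comparing its values for the two brackets gives $c^{m-1}=1$. Finally, $c\varphi([u,v])=[c\varphi(u),c\varphi(v)]$ for all $u,v\in L_1$.
\end{proof}

We end with a question. By (b) and Theorem \ref{traces}, a simple FI-free Lie algebra of characteristic $0$ satisfies no nonzero polynomial identity, and all its commuting traces have the form $\mu(x)x$. Do these two conditions imply that a simple Lie algebra is FI-free?

\end{document}
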